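# Generic fibres and the thirteen types of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Wong showed that every C\*-algebra has five canonical ideals of pure Murray–von Neumann type whose sum is essential. We refine this to thirteen ideals with the same permanence properties, and we prove a reduction theorem for all C\*-algebras: on each of the thirteen ideals, almost all fibres, in the sense of Baire category, are prime algebras of one specified type. For separable algebras the fibres are the primitive quotients. All thirteen cases occur. More generally, every countable Borel classification of separable prime C\*-algebras induces a canonical decomposition of every C\*-algebra. We also answer in the negative Ng and Wong's question whether type III implies tracial infiniteness.

## 1. Introduction

Ideals are closed and two-sided, and tensor products are minimal. An ideal $I$ is *regular* ("normal" in [NW]) if $I=I^{\perp\perp}$, where $I^\perp$ is its annihilator. We identify $\operatorname{Prim}I$ with $\{P\in\operatorname{Prim}A: I\not\subset P\}$. Throughout, **"almost every" (a.e.) means "outside a meagre set"**.

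### 1.1. Previous results

Building on Cuntz–Pedersen [CP] and Peligrad–Zsidó [PZ], Ng and Wong [NW, Theorem 1.4] proved that every C\*-algebra $A$ has largest ideals
$$A_{\rm d,1},\quad A_{\rm d,\infty},\quad A_{\rm II,1},\quad A_{\rm II,\infty},\quad A_{\rm III}$$
of five types. These ideals are regular and pairwise orthogonal, and their sum is essential. Other type decompositions appear in [NW2, Ar, Bi, AB].

For von Neumann algebras with separable predual, the type decomposition comes with a reduction theorem: an algebra has a given type exactly when almost all of its fibres do. The best C\*-algebraic results of this kind that I know are in [NW, §6.3].

- If $\operatorname{Prim}A$ is Hausdorff, or $A$ is an AW\*-algebra or a local multiplier algebra, then $A$ is a continuous field of prime algebras. This follows from a general criterion on Glimm ideals.
- The properties *discrete*, *essentially infinite* and *tracially infinite* pass to the fibres over a dense open set. For arbitrary $A$, they pass to a dense open set of primitive quotients.

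No such statement is proved there for finite, type II or type III algebras. Ng and Wong also ask, after their Proposition 3.10, whether every type III algebra is tracially infinite.

### 1.2. Scalar and central types

Let $Z=Z_A$ be the algebra of bounded functions on $\operatorname{Prim}A$ with the Baire property, modulo equality a.e. This is the centre of the local multiplier algebra [AM, Chapter 3], although we do not need that fact. Let $\nu(a)\in Z$ be the class of $P\mapsto\|a+P\|$.

Consider positive linear maps $T$ on $A$ with $T(xy)=T(yx)$.

- A *scalar trace* (s-trace) takes values in $\mathbb C$ and satisfies $T(a)\le\|a\|$ for $a\ge0$.
- A *central trace* (c-trace) takes values in $Z$ and satisfies $T(a)\le\nu(a)$ for $a\ge0$.

For $\kappa\in\{\mathrm s,\mathrm c\}$ consider the following properties of $A$.

- $\mathsf D$: every nonzero ideal contains a nonzero commutative hereditary subalgebra.
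- $\mathsf F_\kappa$: no nonzero positive element is annihilated by all $\kappa$-traces.
- $\mathsf S_\kappa$: every nonzero ideal contains a nonzero hereditary subalgebra with $\mathsf F_\kappa$.
- $\mathsf W_\kappa$: every nonzero ideal contains a hereditary subalgebra with a nonzero $\kappa$-trace.

For each such property $\mathsf Q$ there is a largest ideal $\mathsf Q(A)$ having it (Proposition 2.3). Call $A$ *anti-$\mathsf Q$* if $\mathsf Q(A)=0$. Define six $\kappa$-types:

| type | definition |
|---|---|
| $\mathrm I_{\rm f}$ | $\mathsf D$ and $\mathsf F_\kappa$ |
| $\mathrm I_\infty$ | $\mathsf D$ and anti-$\mathsf F_\kappa$ |
| $\mathrm{II}_1$ | anti-$\mathsf D$ and $\mathsf F_\kappa$ |
| $\mathrm{II}_\infty$ | anti-$\mathsf D$, anti-$\mathsf F_\kappa$ and $\mathsf S_\kappa$ |
| $\mathrm{III}_{\rm w}$ | anti-$\mathsf S_\kappa$ and $\mathsf W_\kappa$ |
| $\mathrm{III}_\infty$ | anti-$\mathsf W_\kappa$ |

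Write $A^\kappa_v$ for the largest ideal of $\kappa$-type $v$. The scalar types are the five types of [NW], with type III split into its tracially infinite part $\mathrm{III}_\infty$ and the complement $\mathrm{III}_{\rm w}$. For a prime algebra, $Z=\mathbb C$ and $\nu(a)=\|a\|$. Its scalar and central types therefore agree, and we simply speak of its type.

We say that $A$ has *type $(u,v)$* if it has scalar type $u$ and central type $v$. Partially order the types by the two chains
$$\mathrm I_{\rm f}<\mathrm I_\infty,\qquad \mathrm{II}_1<\mathrm{II}_\infty<\mathrm{III}_{\rm w}<\mathrm{III}_\infty .$$
There are $3+10=13$ pairs with $u\le v$.

### 1.3. Results

Let $A$ be an arbitrary nonzero C\*-algebra.

**Theorem A (decomposition).** *Put $A_{u,v}=A^{\rm s}_u\cap A^{\rm c}_v$.*

1. *The thirteen ideals $A_{u,v}$ with $u\le v$ are regular and pairwise orthogonal, and their sum is essential. The ideal $A_{u,v}$ is the largest ideal of type $(u,v)$. Among quotients by regular ideals, $A/A_{u,v}^\perp$ is the largest of that type.*
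2. *For every ideal $I$ we have $I_{u,v}=I\cap A_{u,v}$. Each type passes to ideals, essential extensions and quotients by regular ideals. The ideals $\mathsf D(A)$, $\mathsf S_\kappa(A)$ and $\mathsf W_\kappa(A)$ are compatible with hereditary subalgebras and strong Morita equivalence.*
3. *For a von Neumann algebra, this is the usual decomposition into five summands.*
4. *Each of the thirteen types is realized by a nonzero unital separable nuclear C\*-algebra. If $v\ne\mathrm{III}_\infty$, the algebra can be chosen AF.*

To define the fibres, give $A$ the discrete topology and put
$$\Omega=A^{\mathbb N}\times\operatorname{Prim}A,\qquad A_\omega=C^*(\alpha_n+P:n\in\mathbb N)\subset A/P\quad\text{for }\omega=(\alpha,P).$$
The space $\Omega$ is Baire. If $A$ is separable, then $A_\omega=A/P$ for a.e. $\omega$.

**Theorem B (reduction).**

1. *Over a comeagre set $\Omega_0\subset\Omega$, the $A_\omega$ form a continuous field of nonzero separable prime C\*-algebras. Each $a\in A$ defines a continuous section, of supremum norm $\|a\|$, on a dense open subset of $\Omega_0$.*
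2. *For each type $v$ and a.e. $\omega=(\alpha,P)$, the fibre $A_\omega$ has type $v$ if and only if $P\in\operatorname{Prim}A^{\rm c}_v$.*
3. *If $A$ is separable, then for a.e. $P\in\operatorname{Prim}A$, the quotient $A/P$ has type $v$ if and only if $P\in\operatorname{Prim}A^{\rm c}_v$.*

Thus Theorem A gives the coarsest refinement of the scalar decomposition on whose pieces the generic fibre has constant type. Part 3 fails without separability, and "a.e." cannot be replaced by "on a dense open set" (§5.3).

The construction is not limited to these types. Call an isomorphism-closed class $\mathcal C$ of nonzero separable prime C\*-algebras *admissible* if $\{\omega:A_\omega\in\mathcal C\}$ has the Baire property for every $A$.

**Theorem C (arbitrary classifications).** *The admissible classes form a σ-algebra. It contains the six types, and the class of nonzero prime members of any class that is Borel or analytic in the standard parametrization [FTT]. Let $\mathcal C$ be admissible.*

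1. *There is a unique regular ideal $A[\mathcal C]$ such that, for a.e. $\omega=(\alpha,P)$,*
$$A_\omega\in\mathcal C\iff P\in\operatorname{Prim}A[\mathcal C].$$
*For separable $A$, the same holds with $A/P$ in place of $A_\omega$, for a.e. $P$.*
2. *The map $\mathcal C\mapsto A[\mathcal C]$ is a Boolean σ-homomorphism. In particular, every countable admissible partition of the nonzero separable prime algebras gives pairwise orthogonal ideals of $A$ with essential sum.*
3. *If membership in $\mathcal C$ is the same for a separable prime algebra and its nonzero ideals, then $I[\mathcal C]=I\cap A[\mathcal C]$ for every ideal $I$. The analogous statement holds for hereditary subalgebras, and in that case $A[\mathcal C]$ is compatible with strong Morita equivalence.*

**Corollary D.**

- (a) *A separable C\*-algebra has a faithful central trace if and only if almost every primitive quotient has a faithful tracial state.*
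- (b) *Almost every primitive quotient of a separable type III algebra has type III.*
- (c) *There is a separable, nuclear, residually finite-dimensional C\*-algebra almost all of whose primitive quotients are purely infinite.*
- (d) *There is a unital prime AF algebra of type III that is not tracially infinite.*

### 1.4. What is new

The five scalar ideals and their permanence properties are due to Ng and Wong. The existence of largest ideals in §2 is a formal argument of the kind used in [NW, AB]. The new results are Theorems B and C, the determination of exactly which pairs of global type and fibre type occur, and Corollary D.

Several ideas are borrowed. The use of category on $\operatorname{Prim}A$ goes back to Dixmier's separated points [D, 3.9.4]. The space $A^{\mathbb N}$ is the topological form of the Lévy collapse, and its use is related to Kueker's countable approximations and Blackadar's separable inheritance. Treating $Z$ as the scalars is in the spirit of the Boolean-valued analysis of Takeuti and M. Ozawa. Lemma 4.1 is a $Z$-valued version of the duality in [CP]. Infinite tensor products like the one in §5.1 are classical, going back to Guichardet; see also [Bl].

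## 2. The decomposition

### 2.1. Standard facts

The space $\operatorname{Prim}A$ is Baire, and $Z_{\rm sa}$ is a Dedekind complete vector lattice. Projections of $Z$ correspond to regular open sets, hence to regular ideals. The pointwise supremum of a uniformly bounded family of lower semicontinuous functions represents its supremum in $Z$. We fix a representative of each element of $Z$, choosing an indicator function for each projection.

For $G\subset A$, let $\langle G\rangle$ be the ideal it generates, and let $e(G)\in Z$ be the projection given by $\operatorname{Prim}\langle G\rangle$. For an ideal $I$ and a hereditary subalgebra $B$,
$$e(I^\perp)=1-e(I),\qquad e(B\cap I)=e(B)e(I).$$
The map $I\mapsto I\cap B$ is a bijection from ideals of $\langle B\rangle$ to ideals of $B$. It identifies $Z_B$ with $e(B)Z_A$, compatibly with $\nu$. In particular, $\kappa$-traces restrict to $\kappa$-traces on hereditary subalgebras.

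Write $\operatorname{her}(a)=\overline{aAa}$ for $a\ge0$. Polar decomposition gives $\operatorname{her}(x^*x)\cong\operatorname{her}(xx^*)$. If $y,c\ge0$ and $\|y-c\|<r$, then $(y-r)_+=d^*cd$ for some $d$ [KR2, Lemma 2.2]. This has the following consequence.

**(2.1)** If $Y$ is dense in the positive cone of a C\*-algebra, then every nonzero ideal contains a nonzero element $(y-r)_+$ with $y\in Y$ and $r\in\mathbb Q_{>0}$.

For a $\kappa$-trace $T$, the set $N_T=\{x:T(x^*x)=0\}$ is an ideal. A positive element $a$ lies in $N_T$ exactly when $T(a)=0$. Let $N_\kappa(A)$ be the intersection of all these ideals.

### 2.2. Largest ideals

**Lemma 2.1.** *Every $\kappa$-trace on an ideal $I$ extends to a $\kappa$-trace on $A$. Hence $N_\kappa(I)=I\cap N_\kappa(A)$.*

*Proof.* Using an approximate unit, one has $T(xy)=T(yx)$ for $x\in I$ and $y$ in the unitization $\tilde A$. Let $\Lambda=\{u\in I_+:\|u\|<1\}$, which is a directed approximate unit. For $a\in A_+$, the net $T(ua)=T(a^{1/2}ua^{1/2})$ increases. It is bounded by $\|a\|$ in the scalar case and by $\nu(a)$ in the central case.

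Its supremum $\tilde T(a)$ is additive and positively homogeneous in $a$, and equals $T(a)$ on $I_+$. It is invariant under conjugation by unitaries of $\tilde A$, because $\Lambda$ is. So its linear extension is a $\kappa$-trace. ∎

Each of $\mathsf D,\mathsf S_\kappa,\mathsf W_\kappa$ says that every nonzero ideal contains a *good* hereditary subalgebra. Here "good" means, respectively:

- nonzero and commutative;
- nonzero with $\mathsf F_\kappa$;
- having a nonzero $\kappa$-trace $T$.

In each case, a good algebra $C$ has a proper ideal $N$ such that every hereditary subalgebra of $C$ not contained in $N$ is good. Take $N=0$ in the first two cases and $N=N_T$ in the third.

**Lemma 2.2.** *Let $C$ be a good hereditary subalgebra of $A$.*

- (a) *If $B\subset A$ is hereditary and $C\subset\langle B\rangle$, then $\operatorname{her}(h)$ is good for some $h\in B_+$.*
- (b) *There are $c\in C_+$ and $r\in\mathbb Q_{>0}$ such that $\operatorname{her}((y-r)_+)$ is good whenever $y\in A_+$ and $\|y-c\|<r$.*

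*Proof.* Take $N$ as above and put $K=\langle N\rangle$, so that $K\cap C=N\neq C$.

(a) If $BAC\subset K$, then $\langle B\rangle C\subset K$, so $C\subset K$, which is false. Hence there is $x=bac\notin K$ with $b\in B$, $a\in A$, $c\in C$. Then $x^*x\in C\setminus N$, and $h=xx^*$ works.

(b) Choose $c\in C_+\setminus K$ and a rational $r$ with $0<2r<\|c+K\|$. Write $(y-r)_+=x^*x$ with $x=c^{1/2}d$. Since $\|(y-r)_+-c\|<2r$, we have $x\notin K$. Thus $xx^*\in C\setminus N$, and $\operatorname{her}(x^*x)\cong\operatorname{her}(xx^*)$ is good. ∎

**Proposition 2.3.** *For each $\mathsf Q\in\{\mathsf D,\mathsf F_\kappa,\mathsf S_\kappa,\mathsf W_\kappa\}$ there is a regular ideal $\mathsf Q(A)$ such that an ideal $I$ has $\mathsf Q$ exactly when $I\subset\mathsf Q(A)$. In particular, $\mathsf Q(I)=I\cap\mathsf Q(A)$. For $\mathsf Q\ne\mathsf F_\kappa$, this formula also holds for hereditary subalgebras.*

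*Proof.* By Lemma 2.1, $\mathsf F_\kappa(A)=N_\kappa(A)^\perp$ works.

For the other properties, call an ideal *bare* if it contains no good hereditary subalgebra. Subideals of bare ideals are bare. So $I$ has $\mathsf Q$ exactly when it is orthogonal to every bare ideal, and we take $\mathsf Q(A)=\bigcap_{J\text{ bare}}J^\perp$.

If $B$ is hereditary, Lemma 2.2(a) shows that an ideal $J\subset\langle B\rangle$ is bare exactly when $J\cap B$ is. Hence $\mathsf Q(B)=B\cap\mathsf Q(\langle B\rangle)=B\cap\mathsf Q(A)$. ∎

We can now check the comparison with [NW]. By [CP, Theorem 3.4], $\mathsf F_{\rm s}$ is Cuntz–Pedersen finiteness, so anti-$\mathsf F_{\rm s}$ means essentially infinite. By [NW, Theorem 3.3 and Remark 3.4], $\mathsf D$ means discrete and $\mathsf S_{\rm s}$ means semi-finite. By Proposition 2.3, anti-$\mathsf D$ means antiliminal and anti-$\mathsf S_{\rm s}$ means type III.

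Finally, $A$ is anti-$\mathsf W_{\rm s}$ exactly when it has an essential ideal that is bare for $\mathsf W_{\rm s}$. For the nontrivial direction, take the direct sum of a maximal orthogonal family of nonzero bare ideals $J_i$. It is essential by maximality. It is bare because each of its hereditary subalgebras $B$ equals $\bigoplus_i(B\cap J_i)$. By [NW, Proposition 3.10(a)], the existence of such an ideal is tracial infiniteness.

### 2.3. Proof of Theorem A(1)–(3)

Composing a central trace with a character of $Z$ gives a scalar trace. So each central property implies its scalar counterpart. The Gelfand transform is a faithful central trace on a commutative algebra. Therefore
$$\mathsf D(A)+\mathsf F_\kappa(A)\subset\mathsf S_\kappa(A)\subset\mathsf W_\kappa(A),\qquad \mathsf Q_{\rm c}(A)\subset\mathsf Q_{\rm s}(A)\quad(\mathsf Q=\mathsf F,\mathsf S,\mathsf W).\tag{2.2}$$

An ideal is anti-$\mathsf Q$ exactly when it lies in $\mathsf Q(A)^\perp$. So $A^\kappa_v$ is the intersection of the ideals $\mathsf Q(A)$ or $\mathsf Q(A)^\perp$ prescribed by the table. By (2.2), for each $\kappa$ the six projections $e(A^\kappa_v)$ partition $1$, and $A_{u,v}=0$ unless $u\le v$. This proves the assertions about ideals.

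If $I$ is essential and has type $(u,v)$, then $A=I^{\perp\perp}\subset A_{u,v}$. Any ideal $I$ is essential in $A/I^\perp$. Hence $A/I^\perp$ has type $(u,v)$ exactly when $I\subset A_{u,v}$, that is, when $A_{u,v}^\perp\subset I^\perp$. This proves the assertions about extensions and quotients. Morita invariance follows by applying Proposition 2.3 to the two corners of a linking algebra.

Now let $M$ be a von Neumann algebra.

- If $M$ is finite, view its centre-valued trace $T$ as $Z$-valued through the Dauns–Hofmann theorem. By Dixmier's approximation theorem, $T(a)$ lies in the closed convex hull of the unitary orbit of $a$. So $T(a)\le\nu(a)$ for $a\geq0$, and $M$ has $\mathsf F_{\rm c}$.
- Every nonzero hereditary subalgebra contains a nonzero projection. Hence semifinite algebras have $\mathsf S_{\rm c}$, type I algebras have $\mathsf D$, and algebras of types II and III are anti-$\mathsf D$.
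- A properly infinite algebra has no nonzero scalar trace, so it is anti-$\mathsf F_{\rm s}$.
- In a type III algebra, each nonzero hereditary subalgebra has an approximate unit of properly infinite projections. So the algebra is anti-$\mathsf W_{\rm s}$.

The five usual summands therefore have the types $(v,v)$ with $v\ne\mathrm{III}_{\rm w}$. ∎

## 3. Generic fibres

### 3.1. Category lemmas

**Lemma 3.1.** *If $S$ is a complete metric space, then $S\times\operatorname{Prim}A$ is Baire.*

*Proof.* Let $G_n$ be dense open sets and let $V_0\times U_0$ be a nonempty open rectangle. Recursively choose a nonempty open set $V_n$ of diameter less than $1/n$, and a nonzero ideal $I_n$, such that
$$\overline{V_n}\subset V_{n-1},\qquad V_n\times\operatorname{Prim}I_n\subset G_n\cap(V_{n-1}\times U_{n-1}).$$
By functional calculus choose positive norm-one elements $b_n,c_n$ with $b_nc_n=c_n$. Take them in $I_1$ for $n=1$, and in $I_n\cap\operatorname{her}(c_{n-1})$ for $n>1$. Put $U_n=\{P:c_n\notin P\}$. This choice of $U_n$ ensures that the intersection at the next step is nonzero.

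We have $b_nb_{n+1}=b_{n+1}$. So the sets $\{\varphi:\varphi(b_n)=1\}$ are decreasing nonempty compact faces of the quasi-state space. An extreme point of their intersection is a pure state, and the kernel $P$ of its GNS representation lies in every $\operatorname{Prim}I_n$. If $x\in\bigcap V_n$, then $(x,P)\in(V_0\times U_0)\cap\bigcap G_n$. ∎

For $\omega=(\alpha,P)$ put $\Sigma_\omega=\{\alpha_n:n\in\mathbb N\}$. For a finite tuple $\sigma$, let $[\sigma]\subset A^{\mathbb N}$ be the set of sequences beginning with $\sigma$. A statement that holds for a.e. $P$ also holds for a.e. $\omega$, because the projection onto $\operatorname{Prim}A$ is continuous and open.

**Lemma 3.2.** *Let $X$ be a nonempty set of finite tuples from $A$. Let $X_\omega$ consist of the tuples in $X$ whose entries lie in $\Sigma_\omega$.*

- (a) *Suppose that for each $x\in X$ a statement $\Phi_x(\omega)$ holds a.e. Then for a.e. $\omega$ it holds for all $x\in X_\omega$.*
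- (b) *If $f=\sup_{x\in X}f_x$ in $Z_{\rm sa}$, then $f(P)=\sup_{x\in X_\omega}f_x(P)$ for a.e. $\omega$. The same holds for infima.*

*Proof.* (a) Fix $n$. The sets $[\sigma]\times\operatorname{Prim}A$, for $\sigma\in A^n$, form an open partition of $\Omega$. On each of them, only countably many tuples have entries among $\alpha_1,\dots,\alpha_n$. A set that is meagre in every member of an open partition is meagre. Now take the union over $n$.

(b) Put $g(\omega)=\sup_{x\in X_\omega}f_x(P)$. The same partitions show that $g$ has the Baire property, and (a) gives $g\le f$ a.e.

If equality does not hold a.e., then $g\le f-\varepsilon$ a.e. on some nonempty open rectangle $[\sigma]\times U$, for some $\varepsilon>0$. Given $x\in X$, append $x$ to $\sigma$. Then $f_x\le f-\varepsilon$ a.e. on $[\sigma x]\times U$. Since $\Omega$ is Baire and these functions have the Baire property, the inequality holds a.e. on $U$. So $f-\varepsilon1_U$ is an upper bound for all $f_x$, a contradiction. ∎

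Each fixed $a\in A$ belongs to $\Sigma_\omega$ on a dense open set. By Lemma 3.2(a), we may therefore discard a meagre set and assume from now on:

**(3.1)** $\Sigma_\omega$ is a \*-algebra over $\mathbb Q[i]$, and it contains $(y-r)_+$ for all positive $y\in\Sigma_\omega$ and $r\in\mathbb Q_{>0}$.

In particular, the image of $\Sigma_\omega$ is dense in $A_\omega$.

**Lemma 3.3.** *Let $A$ be separable. Then $A_\omega=A/P$ a.e. Moreover, a set $Y\subset\operatorname{Prim}A$ is meagre whenever $A^{\mathbb N}\times Y$ is.*

*Proof.* Almost every $\Sigma_\omega$ contains a fixed countable dense subset of $A$. Since $\operatorname{Prim}A$ is second countable, a meagre subset of $\Omega$ has a meagre section over a.e. $\alpha$, by the Kuratowski–Ulam lemma [Ke, 8.42]. Every section of $A^{\mathbb N}\times Y$ equals $Y$. ∎

### 3.2. Proof of Theorem B(1)

Kaplansky's density theorem, applied in an irreducible representation with kernel $P$, gives
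$$\sup_{c\in A,\ \|c\|\le1}\|acb+P\|=\|a+P\|\,\|b+P\|.$$
The functions under the supremum are lower semicontinuous in $P$. By Lemma 3.2, for a.e. $\omega$ the equality holds for all $a,b\in\Sigma_\omega$ with $c$ restricted to $\Sigma_\omega$. By continuity it then holds for any two elements of $A_\omega$, so $A_\omega$ is prime. In the same way, $\sup_{\|c\|\le1}\|c+P\|=1$ shows that $A_\omega\ne0$ a.e.

For each \*-polynomial $q$ over $\mathbb Q[i]$ without constant term, the function $\omega\mapsto\|q(\alpha)+P\|$ is lower semicontinuous. It is therefore continuous at a.e. point. Remove these countably many meagre sets to obtain $\Omega_0$. The sections $\omega\mapsto\alpha_n+P$ then generate a continuous field over $\Omega_0$.

On the dense open set where $a\in\Sigma_\omega$, the section $a+P$ agrees locally with one of these generators. Its supremum norm is $\|a\|$, because $\{P:\|a+P\|>\|a\|-\varepsilon\}$ is nonempty and open. ∎

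### 3.3. Proof of Theorem C

Admissible classes form a σ-algebra by Theorem B(1). Admissibility of the six types will follow from Theorem B(2), whose proof does not use Theorem C.

In [FTT], separable C\*-algebras are parametrized by the Polish space of C\*-seminorms on the free \*-algebra over $\mathbb Q[i]$ with countably many generators. The code $q\mapsto\|q(\alpha)+P\|$ of $A_\omega$ is a Borel function of $\omega$. The Baire property is preserved by the Souslin operation in any topological space [Ke, 29.14]. Hence analytic classes give admissible classes.

(1) Let $L=\{\omega:A_\omega\in\mathcal C\}$. This set is invariant under permutations of the terms of $\alpha$. Suppose that $L$ is comeagre in an open rectangle $[\sigma]\times U$. The countably many translates of $[\sigma]$ by finitely supported permutations have dense open union in $A^{\mathbb N}$. So $L$ is comeagre in $A^{\mathbb N}\times U$.

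Choose an open set $V$ that equals $L$ modulo a meagre set, and let $U_0$ be its projection to $\operatorname{Prim}A$. For every nonempty open rectangle $[\sigma]\times U\subset V$, the preceding paragraph shows that $V$ is dense in $A^{\mathbb N}\times U$. Thus $V$ is a dense open subset of $A^{\mathbb N}\times U_0$.

Let $A[\mathcal C]$ be the regular ideal corresponding to the interior of $\overline{U_0}$. It is unique because $\Omega$ is Baire. The separable statement follows from Lemma 3.3.

(2) This is immediate from (1).

(3) Let $B\neq0$ be hereditary, and consider the Baire space $A^{\mathbb N}\times B^{\mathbb N}\times\operatorname{Prim}B$. Its projections into $\Omega$ and onto $B^{\mathbb N}\times\operatorname{Prim}B$ are continuous and open, so meagre sets pull back to meagre sets. For a.e. $(\alpha,\beta,P)$ we have
$$\{\beta_n:n\in\mathbb N\}=B\cap\{\alpha_n:n\in\mathbb N\},$$
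since this is a countable conjunction of dense open conditions.

By (3.1) and $BAB\subset B$, the fibre $B_{(\beta,P)}$ is then a hereditary subalgebra of $A_{(\alpha,P)}$. It is an ideal if $B$ is, and it is nonzero a.e. Under the hypothesis on $\mathcal C$, one of these fibres lies in $\mathcal C$ exactly when the other does.

Hence $e(B[\mathcal C])=e(B\cap A[\mathcal C])$. Both ideals are regular in $B$, so they are equal. Morita invariance again follows from the linking algebra. ∎

## 4. The reduction theorem

We first show that the largest value of a central trace can be computed fibre by fibre.

For a C\*-algebra $H$, let $H_0$ be the real vector space of finite sums of elements $y^*y-yy^*$. For self-adjoint $a\in H$ put
$$t_{\rm s}(a,H)=\inf_{c\in H_0}\|(a-c)_+\|\in\mathbb R,\qquad t_{\rm c}(a,H)=\inf_{c\in H_0}\nu((a-c)_+)\in Z_H.$$

**Lemma 4.1.** *For $a\in H_+$, the value $t_\kappa(a,H)$ is the largest element of $\{T(a):T\text{ a }\kappa\text{-trace on }H\}$.*

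*Proof.* We treat the central case; the scalar case is identical. A central trace satisfies $T(a)=T(a-c)\le\nu((a-c)_+)$ for all $c\in H_0$. So $T(a)\le t_{\rm c}(a,H)$.

In any C\*-algebra, $\|b_+\|$ is the supremum of $\varphi(b)$ over quasi-states $\varphi$, so it is sublinear in self-adjoint $b$. It follows that $p=t_{\rm c}(\cdot,H)$ is sublinear and nonnegative. The Hahn–Banach–Kantorovich theorem, which is the Hahn–Banach theorem for maps into a Dedekind complete vector lattice, gives a real-linear $T\le p$ with $T(a)=p(a)$.

Since $p$ vanishes on $-H_+$, the map $T$ is positive. Since $p$ vanishes on $H_0$, so does $T$, and its complexification is tracial by polarization. Finally $T(b)\le p(b)\le\nu(b)$ for $b\ge0$. ∎

Let $h\in A_+$, or formally $h=1$, and put $H=\overline{hAh}$. When $h\in\Sigma_\omega$, let $H_\omega$ be the hereditary subalgebra of $A_\omega$ generated by $h+P$. When $h=1$, put $H_\omega=A_\omega$.

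**Lemma 4.2.** *For each $a\in H_+$ and a.e. $\omega$, we have $a+P\in H_\omega$ and*
$$t_{\rm s}(a+P,H_\omega)=t_{\rm c}(a,H)(P).$$

*Proof.* The first assertion follows from $a=\lim h^{1/n}ah^{1/n}$, once $a\in\Sigma_\omega$. For a finite tuple $x=(x_j)$ from $A$, put
$$c_x=\sum_j(y_j^*y_j-y_jy_j^*),\qquad y_j=hx_jh.$$
These elements are dense in $H_0$, so $t_{\rm c}(a,H)=\inf_x\nu((a-c_x)_+)$. By Lemma 3.2(b), its value at $P$ is a.e. the infimum of $\|(a-c_x)_++P\|$ over tuples from $\Sigma_\omega$. For those tuples, the elements $c_x+P$ are dense in $(H_\omega)_0$. ∎

Fix one of the three meanings of "good" from §2.2. For subalgebras of $A$ we use its central version. For subalgebras of $A_\omega$ we use its scalar version.

**Lemma 4.3.** *For each $h\in A_+$ there is a projection $g(h)\le e(h)$ in $Z$ with the following properties, where $H=\operatorname{her}(h)$.*

- (i) *If $H$ is good, then $g(h)\ne0$. If $g(h)\ne0$, then $H$ has a good ideal.*
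- (ii) *For a.e. $\omega$, the algebra $H_\omega$ is good if and only if $g(h)(P)=1$.*

*Moreover, for a.e. $\omega$, the fibre $A_\omega$ has $\mathsf F_{\rm s}$ if and only if $P\in\operatorname{Prim}\mathsf F_{\rm c}(A)$.*

*Proof.* For $f\in Z_+$, let $\operatorname{supp}f$ be the projection given by $\{f>0\}$.

*Commutativity.* Let $G=\{[hxh,hyh]:x,y\in A\}$ and $g(h)=e(H)-e(G)$. The ideal $H\cap\langle G\rangle^\perp$ of $H$ is commutative, and its projection is $g(h)$. This gives (i).

By Lemma 3.2(b), for a.e. $\omega$ we have $e(G)(P)=1$ exactly when $[hxh,hyh]\notin P$ for some $x,y\in\Sigma_\omega$. This says that $H_\omega$ is noncommutative, and (ii) follows.

*Existence of a nonzero trace.* Put $g(h)=\operatorname{supp}t_{\rm c}(h,H)$. A trace on $\operatorname{her}(h)$ that vanishes at $h$ is zero, because $h$ generates $\operatorname{her}(h)$ as an ideal. The same holds in $H_\omega$. So (i) and (ii) follow from Lemmas 4.1 and 4.2.

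*Finiteness.* Here we also allow $h=1$. Put $N=N_{\rm c}(H)$ and
$$g(h)=e(H)-e(N)=e(\mathsf F_{\rm c}(H)).$$
Then (i) is clear. We claim that
$$e(a)\le e(N)\vee\operatorname{supp}t_{\rm c}(a,H)\qquad(a\in H_+).\tag{4.1}$$

Let $J$ be the regular ideal of $A$ with $e(J)=1-\operatorname{supp}t_{\rm c}(a,H)$. Take a contraction $y\in J_+$ and put $b=a^{1/2}ya^{1/2}\in H$. Every central trace $T$ on $H$ satisfies both $T(b)\le t_{\rm c}(a,H)$ and $T(b)\le\|a\|e(J)$. These bounds have orthogonal supports, so $b\in N$.

Consequently, a primitive ideal containing $N$ contains $Ja^{1/2}$. Being prime, it contains $J$ or $a$. So $e(a)e(J)\le e(N)$, which is (4.1).

By Lemmas 3.2, 4.1 and 4.2, and by (4.1), the following hold for a.e. $\omega$.

- If $e(N)(P)=1$, there is $a\in N_+\cap\Sigma_\omega$ with $a\notin P$, and $t_{\rm s}(a+P,H_\omega)=0$. So $H_\omega$ does not have $\mathsf F_{\rm s}$.
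- If $e(N)(P)=0$, then $t_{\rm s}(a+P,H_\omega)>0$ for every $a\in H_+\cap\Sigma_\omega$ with $a\notin P$.

The elements $hx^*xh+P$, for $x\in\Sigma_\omega$, are dense in $(H_\omega)_+$. By (2.1) and (3.1), every nonzero ideal of $H_\omega$ therefore contains a nonzero $a+P$ with $a\in H_+\cap\Sigma_\omega$. In the second case this forces $N_{\rm s}(H_\omega)=0$. This proves (ii). The case $h=1$ is the last assertion. ∎

### Proof of Theorem B(2) and (3)

A prime algebra has no nontrivial regular ideal, so it either has $\mathsf Q$ or is anti-$\mathsf Q$. It thus suffices to prove the following for $\mathsf Q=\mathsf D,\mathsf F_{\rm c},\mathsf S_{\rm c},\mathsf W_{\rm c}$ and a.e. $\omega$:
$$A_\omega\text{ has the scalar version of }\mathsf Q\iff P\in\operatorname{Prim}\mathsf Q(A).\tag{4.2}$$
Lemma 4.3 gives this for $\mathsf F_{\rm c}$. For each of the other three properties, take the corresponding $g$ and define projections
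$$\gamma(b)=\sup_{h\in\operatorname{her}(b)_+}g(h)\le e(b)\quad(b\in A_+),\qquad z=\inf_{b\in A_+}\bigl(1-e(b)+\gamma(b)\bigr).$$

*Step 1: $z=e(\mathsf Q(A))$.* Let $I$ be an ideal with $e(I)\le z$. If $J\subset I$ is a nonzero ideal and $0\ne b\in J_+$, then $\gamma(b)=e(b)\ne0$. By Lemma 4.3(i), $J$ contains a good hereditary subalgebra. Thus $I$ has $\mathsf Q$.

Conversely, suppose that $I$ has $\mathsf Q$ but $e(I)(e(b)-\gamma(b))\ne0$ for some $b$. Then there is a nonzero ideal $J\subset I\cap\langle b\rangle$ with $e(J)\gamma(b)=0$. It contains a good hereditary subalgebra, and it is generated by $J\cap\operatorname{her}(b)$. By Lemma 2.2(a), $\operatorname{her}(h)$ is good for some positive $h\in J\cap\operatorname{her}(b)$. Then $0\ne g(h)\le e(J)\gamma(b)=0$, a contradiction.

*Step 2: evaluation in the fibres.* Apply Lemma 3.2(b) to $z$ and to each $\gamma(b)$. Use Lemma 3.2(a) to make these formulas and Lemma 4.3(ii) hold simultaneously on $\Sigma_\omega$. For a.e. $\omega$, the equality $z(P)=1$ is then equivalent to the following condition.

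> (∗) For each positive $b\in\Sigma_\omega\setminus P$ there is a positive $h\in\Sigma_\omega\cap\operatorname{her}(b)$ such that $h+P$ generates a good hereditary subalgebra of $A_\omega$.

By (2.1) and (3.1), every nonzero ideal of $A_\omega$ contains $b+P$ for such a $b$. Hence (∗) implies that every nonzero ideal of $A_\omega$ contains a good hereditary subalgebra.

Conversely, suppose that every nonzero ideal of $A_\omega$ does, and let $b$ be as in (∗). By Lemma 2.2(a), applied in $A_\omega$, there is a good hereditary subalgebra $C\subset\operatorname{her}(b+P)$. Take $c\in C_+$ and $r$ from Lemma 2.2(b). Choose $x\in\Sigma_\omega$ with $\|(bx^*xb+P)-c\|<r$. Then $h=(bx^*xb-r)_+$ satisfies (∗).

This proves (4.2), and hence part 2. Part 3 follows from Lemma 3.3. ∎

*Proof of Corollary D(a) and (b).* By Theorem B(3), a separable $A$ has $\mathsf F_{\rm c}$ exactly when almost every $A/P$ has $\mathsf F_{\rm s}$. On a separable algebra, a separating family of $\kappa$-traces contains a separating sequence $T_n$, by the Lindelöf property. Then $\sum2^{-n}T_n$ is faithful. This proves (a).

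If $A$ has type III, then $\mathsf S_{\rm c}(A)\subset\mathsf S_{\rm s}(A)=0$, and Theorem B(3) gives (b). ∎

## 5. All thirteen types occur

Let $\mathcal K$ be the compact operators on $\ell^2$. We use repeatedly that stable algebras have no nonzero scalar trace, and that $\mathsf F_{\rm s}$ passes to C\*-subalgebras.

### 5.1. Prime examples

Let $E=\bigotimes_{n\ge1}\tilde{\mathcal K}$ be the inductive limit of the algebras $E_n=\tilde{\mathcal K}^{\otimes n}$. It is a unital AF algebra. It has a character, and it fails $\mathsf F_{\rm s}$ because it contains $\mathcal K$. Fix a rank-one projection $p\in\mathcal K$ and put $p_n=p^{\otimes n}\in E_n$. Then $p_nEp_n\cong E$.

Let $C\subset E$ be a nonzero hereditary subalgebra. It contains a nonzero projection, which is equivalent to a projection $q$ in some $E_n$. Now $E_n$ acts faithfully on $(\ell^2)^{\otimes n}$ and contains all compact operators there. So $q$ dominates a projection equivalent to $p_n$. We conclude:

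**(5.1)** Every nonzero hereditary subalgebra of $E$ contains a projection equivalent to some $p_n$, and hence a corner isomorphic to $E$.

Since the $p_n$ decrease, $E$ is prime. By (5.1), it is anti-$\mathsf S_{\rm s}$ and has $\mathsf W_{\rm s}$. So $E$ has type $\mathrm{III}_{\rm w}$, which **proves Corollary D(d)**.

We also use Rørdam's algebra $R=\mathcal A_{[0,1]}$ [R2, Proposition 2.1 and Corollary 5.3]. It is the closure of an increasing union of algebras $C_0([0,1),M_{2^n})$. Its ideals are totally ordered, and $R\cong R\otimes\mathcal O_\infty$. An $\mathcal O_\infty$-absorbing algebra is purely infinite [KR1, Proposition 4.5], hence tracially infinite [NW, proof of Proposition 3.10].

Let $U$ be the CAR algebra. The prime algebras
$$\mathbb C,\quad\mathcal K,\quad U,\quad U\otimes\mathcal K,\quad E,\quad R$$
realize the six diagonal types $(v,v)$.

### 5.2. The seven remaining types

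Let $X$ be the Cantor set, let $(x_n)$ be a dense sequence of distinct points, and put $Y=X\setminus\{x_n:n\in\mathbb N\}$.

**Lemma 5.1.** *Let $D\ne0$ be separable and prime. Let $A\subset C(X,D)$ be a C\*-subalgebra closed under multiplication by $C(X)$, with $\operatorname{ev}_x(A)=D$ for all $x\in Y$. Then almost every primitive quotient of $A$ is isomorphic to $D$. In particular, the central type of $A$ is the type of $D$.*

*Proof.* Separable prime algebras are primitive, so $x\mapsto\ker\operatorname{ev}_x$ maps $Y$ into $\operatorname{Prim}A$. The sets $\{x\in Y:f(x)\ne0\}$, for $f\in A$, form a base of $Y$, and the kernels have zero intersection. Thus $Y$ is identified with a dense subspace of $\operatorname{Prim}A$, and $Y$ is Baire.

The isomorphism class $\mathcal C$ of $D$ is analytic [FTT]. Put $J=A[\mathcal C]^\perp$. By Theorem C(1), the set $Y\cap\operatorname{Prim}J$ is meagre in $\operatorname{Prim}A$. Since $Y$ is dense, this set is meagre in $Y$. It is also open in $Y$, so it is empty. Hence $J=0$. The last assertion follows from Theorem B(3). ∎

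Suppose that $D=\overline{\bigcup D_n}$ for an increasing sequence of C\*-subalgebras. Define
$$\Gamma(D)=\{f\in C(X,D):f(x_n)\in D_n\text{ for all }n\}.$$
If a clopen set $V$ avoids $x_1,\dots,x_{m-1}$, then $1_VD_m\subset\Gamma(D)$. So evaluation at each point of $Y$ is onto $D$, and Lemma 5.1 applies.

Near any point of $X$, finitely many given elements of $\Gamma(D)$ are uniformly close to elements of such an algebra $1_VD_m$. By compactness, $\Gamma(D)$ is locally approximated by finite direct sums of the $D_m$. It is therefore nuclear if the $D_m$ are nuclear, and AF if they are finite-dimensional.

Finally, $f\mapsto(f(x_n))_n$ embeds $\Gamma(D)$ in $\prod D_n$. So $\Gamma(D)$ has $\mathsf F_{\rm s}$ whenever all $D_n$ do.

Use finite-dimensional $D_n$ for $D=\mathcal K$, $U\otimes\mathcal K$ and $E$. Use $D_n=C_0([0,1),M_{2^n})$ for $D=R$. We claim the following types.

| algebra | scalar type | central type |
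|---|---|---|
| $\Gamma(\mathcal K)$ | $\mathrm I_{\rm f}$ | $\mathrm I_\infty$ |
| $\Gamma(U\otimes\mathcal K)$ | $\mathrm{II}_1$ | $\mathrm{II}_\infty$ |
| $\Gamma(E)$ | $\mathrm{II}_1$ | $\mathrm{III}_{\rm w}$ |
| $\Gamma(R)$ | $\mathrm{II}_1$ | $\mathrm{III}_\infty$ |
| $\Gamma(E)\otimes\mathcal K$ | $\mathrm{II}_\infty$ | $\mathrm{III}_{\rm w}$ |
| $\Gamma(R)\otimes\mathcal K$ | $\mathrm{II}_\infty$ | $\mathrm{III}_\infty$ |
| $\Gamma(R)\otimes E$ | $\mathrm{III}_{\rm w}$ | $\mathrm{III}_\infty$ |

In the first four rows, Lemma 5.1 gives the central type. This determines whether the algebra has $\mathsf D$ or is anti-$\mathsf D$, and then $\mathsf F_{\rm s}$ gives the scalar type. The next two rows follow from Morita invariance and stability.

For the last row we use Kirchberg's slice lemma [R1, Lemma 4.1.9]. It states that for a nonzero hereditary subalgebra $C\subset A\otimes B$ there is $w\ne0$ with $ww^*\in C$ and $w^*w=a\otimes b$, where $a,b\ge0$. In particular, $R\otimes E$ is prime. It absorbs $\mathcal O_\infty$, so it has type $\mathrm{III}_\infty$. Lemma 5.1, applied to $\Gamma(R)\otimes E\subset C(X,R\otimes E)$, gives the central type.

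By the slice lemma and (5.1), every nonzero hereditary subalgebra of $\Gamma(R)\otimes E$ contains a hereditary copy of $\operatorname{her}(a)\otimes E$ with $0\ne a\in\Gamma(R)_+$. This copy has a nonzero scalar trace, since both factors do. It fails $\mathsf F_{\rm s}$, since it contains $\operatorname{her}(a)\otimes\mathcal K$. So the scalar type is $\mathrm{III}_{\rm w}$.

Unitizing the nonunital examples is an essential extension, so it preserves their types. This **proves Theorem A(4)**. The algebra $\Gamma(R)$ embeds in $\prod_n C_0([0,1),M_{2^n})$, so it is residually finite-dimensional. This **proves Corollary D(c)**. ∎

### 5.3. Sharpness of Theorem B(3)

*Comeagre cannot be replaced by dense open.* Applying the character of $\tilde{\mathcal K}$ to all but the first $n$ tensor factors gives quotient maps $E\to E_n$. Their kernels have zero intersection, and each $E_n$ is primitive and discrete. So the type III algebra $E$ has a dense set of discrete primitive quotients.

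*Separability cannot be dropped.* Let $M$ be a type $\mathrm{II}_1$ von Neumann algebra with centre $L^\infty[0,1]$. For a character $\chi$ of the centre, put $G_\chi=\langle\ker\chi\rangle$. These Glimm ideals are primitive [H], and the $M/G_\chi$ are the fibres used in [NW]. We claim that **every $M/G_\chi$ has type III**.

A projection of $M$ lies outside $G_\chi$ exactly when $\chi$ takes the value $1$ on its central support. Since $M$ has real rank zero, every nonzero hereditary subalgebra of $M/G_\chi$ contains the image $\bar p\ne0$ of a projection $p\in M$.

By repeated bisection choose central projections $1=z_1\ge z_2\ge\cdots$ with $\chi(z_n)=1$ and $\inf z_n=0$. Split $p(z_n-z_{n+1})$ into $n$ equivalent orthogonal projections, and let $q_n$ be one of them. Then $q=\sum q_n$ has the same central support as $p$, so $\bar q\ne0$.

For every $k$, the projection $p$ dominates $k$ orthogonal copies of $qz_k$, and the image of $qz_k$ is $\bar q$. So every scalar trace on $\bar p(M/G_\chi)\bar p$ vanishes at $\bar q$. This proves the claim.

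Every primitive ideal $P$ contains some $G_\chi$, and every open set containing $P$ also contains that $G_\chi$. A comeagre subset of $\operatorname{Prim}M$ contains a nonempty $G_\delta$ set, so it contains a Glimm ideal. Hence the conclusion of Theorem B(3) fails for $M$. By contrast, Theorem B(2) shows that almost every fibre $M_\omega$ has type $\mathrm{II}_1$.
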